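\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal E}
\newcommand{\nz}[1]{\|#1\|_{\R/\Z}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Question}{Question}

\begin{document}
\title[Invariant graphs under weak dissipation]{On the persistence of invariant graphs for weakly dissipative twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
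\subjclass[2020]{Primary 37E40; Secondary 37D10, 37J40}
\keywords{Weak dissipation, invariant graph, Fourier truncation, fixed point theorem}

\begin{abstract}
We give a short proof of a theorem of Li and Wang. For a dissipative
twist map with Jacobian $\lambda$ close to one and a fixed Brjuno
frequency parameter, a normally attracting $C^r$ invariant graph survives
every zero-mean analytic perturbation of size $(1-\lambda)^\gamma$, where
$\gamma>0$ is arbitrary, and the shift of its rotation number is at most
quadratic in the perturbation. The proof deals with a single scalar
equation. Brouwer's theorem solves a Fourier truncation of it, and
Schauder's theorem removes the truncation error. Neither a normal form
nor an invariant manifold theorem is needed. For a Diophantine parameter,
the same argument allows perturbations as large as a negative power of
$|\log(1-\lambda)|$.
\end{abstract}
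\maketitle
\tableofcontents

\section{Introduction}
The invariant circle of an integrable dissipative twist map is normally
hyperbolic, and so survives small perturbations \cite{HPS}. How small
they must be depends on the Jacobian $\lambda$. Without an arithmetic
hypothesis, the admissible size is of order $(1-\lambda)^2$; explicit
thresholds are due to Huang, Li and Wang \cite{HLW} and to Kong, Massetti
and Wang \cite{KMW}, and the destruction of the graph is studied in
\cite{SW,ZZ}. Arithmetic hypotheses allow larger perturbations.
Calleja, Celletti and de la Llave \cite{CCD13} obtain circles with a
given Diophantine rotation number by adjusting a drift parameter.
Massetti \cite{Ma}, following Chenciner \cite{Ch}, reaches general analytic
perturbations of size comparable to $1-\lambda$ near a Diophantine
frequency. Li and Wang \cite{LW} reach every positive power of
$1-\lambda$ for the family below, with no adjustment of parameters.
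Our purpose is to give a simpler proof of their result.

Let $\T:=\R/\Z$, $0<\lambda<1$, $h:=1-\lambda$ and $\alpha\in\R$.
The maps in question are
\begin{equation}\label{eq:map}
 F(x,y)=\bigl(x+\alpha+\lambda y+\phi(x),\ \lambda y+\phi(x)\bigr),
 \qquad \int_0^1\phi(x)\,dx=0,
\end{equation}
with $\phi$ real analytic on $\T$. In \cite{LW} this map is called
$F^\phi_{\lambda,(\alpha,0)}$. It is a diffeomorphism of $\T\times\R$,
and $\det DF=\lambda$.

\begin{Definition}
For $\Psi\in C^0(\T)$, the graph $\Gamma=\Gamma_\Psi$ of $\Psi$ is
\emph{invariant} if $F(\Gamma)=\Gamma$. In that case
$g:=\Id+\alpha+\lambda\Psi+\phi$ is the \emph{induced lift}, and
$\rho(g):=\lim_n(g^n(x)-x)/n\in\R$ is its rotation number.
A $C^1$ invariant graph is \emph{$r$-normally attracting} if it carries a
continuous $DF$-invariant line field $N$, transverse to $T\Gamma$, for
which both
\[
 \sup_\Gamma\|DF^n|_N\|
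 \qquad\text{and}\qquad
 \sup_\Gamma\|DF^n|_N\|\,\Bigl(\sup_\Gamma\|DF^{-n}|_{T\Gamma}\|\Bigr)^r
\]
decay exponentially as $n\to+\infty$. For $r\ge1$ this implies the same
property with $r=1$, which is called \emph{normal attraction}.
\end{Definition}

\subsection{Notation}
A \emph{$C^r$ lift} is a $C^r$ map $f:\R\to\R$ with $f'>0$ and
$f(x+1)=f(x)+1$; an example is $R_\omega(x):=x+\omega$. The distance from
$t$ to $\Z$ is $\nz t$. A $1$-periodic function $u$ has mean
$\langle u\rangle$, Fourier coefficients $\widehat u_k$, and norms
\[
 \|u\|_{C^m}:=\max_{0\le j\le m}\|u^{(j)}\|_\infty,\qquad
 \|u\|_s:=\sup_{\T_s}|u|,\qquad
 \T_s:=\{z\in\mathbb C/\Z:|\operatorname{Im}z|<s\}.
\]
We denote by $\mathcal A_s$ the space of bounded holomorphic functions on
$\T_s$ whose restriction to $\T$ is real and has mean zero. An irrational
$\alpha$ with continued-fraction denominators $q_n$ is a \emph{Brjuno
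number} if $\sum_n q_n^{-1}\log q_{n+1}<\infty$.

\subsection{Persistence for every positive exponent}
The following is the principal persistence theorem of \cite{LW}. The
other three theorems of that paper, one on parameter dependence and two
giving examples, are independent of it and are not treated here.

\begin{Theorem}[{Li and Wang \cite[Theorem 2]{LW}}]\label{thm:main}
Fix a Brjuno number $\alpha$, real numbers $s,\gamma>0$ and an integer
$r\ge1$. There exist $\lambda_0=\lambda_0(\alpha,s,r,\gamma)\in[1/2,1)$
and $C=C(\alpha,s,r)$ with the following property. If
$\lambda_0\le\lambda<1$, $\phi\in\mathcal A_s$ and
\[
 \|\phi\|_s\le(1-\lambda)^\gamma,
\]
then $F$ has exactly one continuous invariant graph $\Gamma_\Psi$. It is
of class $C^r$ and $r$-normally attracting, and with $g$ its induced lift,
\begin{equation}\label{eq:conclusion}
 \|\Psi\|_{C^0}\le C\|\phi\|_s,\qquad
 |\rho(g)-\alpha|\le C\|\phi\|_s^2.
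\end{equation}
\end{Theorem}

The proof in \cite{LW} first puts $F$ in normal form on an annulus. This
requires an induction on weighted Taylor order, with exact symplectic
changes of variables defined by generating functions on nested complex
domains. It continues with a rescaling, a graph transform, the regularity
theorem of \cite{HPS}, a return to the original coordinates, and a separate
argument for the rotation number.

\begin{Question}
{\it Can the graph be found directly, without normalizing the map
around it?}
\end{Question}

We do this by solving, for two lifts $H$ and $f$, the equation
\begin{equation}\label{eq:E}
 \cE(H,f):=H\circ f-(1+\lambda)H+\lambda H\circ f^{-1}
            -h\alpha-\phi\circ H=0.
\end{equation}
The induced lift will be $H\circ f\circ H^{-1}$. We first take
$f=R_\omega$ and solve \eqref{eq:E} in the Fourier modes $|k|\le K$, with
$\omega$ among the unknowns. The constant mode is replaced by an equivalent
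equation from which $h$ cancels, and which shows at once that
$\omega-\alpha$ is quadratically small. We then freeze $H$ and move $f$ to
absorb the remaining modes; no small divisors occur in this step. In each
step we only check that an explicit continuous map sends a compact convex
set into itself. Neither map has to be shown to contract, since uniqueness
of the graph follows from $\det DF<1$.

\begin{Remark}
Several ingredients come from earlier work. The plan of using arithmetic
to reduce the error and hyperbolicity to remove it is that of
\cite{Ch,Ma,LW}. For $H=\Id$, \eqref{eq:E} is the dissipative
Herman--Mather formula, which is solved by iteration in \cite{KMW}.
Multiplication of the equation by $H'$, and the weight
$H'\cdot H'\circ R_\omega$, are taken from Levi and Moser's proof of the
conservative twist theorem \cite{LM}. Fourier cutoffs in small-divisor
problems go back to Arnold \cite{Ar}. Approximate solutions are turned into
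true ones at weak dissipation, with an adjustable drift, in \cite{CCD17},
and with unknown internal dynamics in \cite{YL}. Our equation for $\omega$
is a form of the identity $\langle g-\Id\rangle=\alpha$, which
\cite{LW} uses to estimate the rotation number and to build examples.
The three short arguments in Lemma~\ref{lem:graph} also follow
\cite{LW}. The simplification lies in
Lemmas~\ref{lem:truncation} and~\ref{lem:correction}.
\end{Remark}

\begin{Remark}
Apart from elementary analysis and basic facts on continued fractions and
rotation numbers, we quote only Schauder's theorem: a continuous self-map
of a nonempty compact convex subset of a Banach space has a fixed point
\cite[Theorem 11.1]{GT}. Brouwer's theorem is its finite-dimensional case.
\end{Remark}

\subsection{Diophantine parameters}
The cutoff $K$ need only be logarithmic in the desired accuracy. As a
by-product, the power of $1-\lambda$ can be replaced by a logarithm when
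$\alpha$ is Diophantine.

\begin{Theorem}\label{thm:log}
Suppose that $\nz{k\alpha}\ge\nu|k|^{-\tau}$ for all $k\ne0$, where $\nu>0$
and $\tau\ge1$. Fix $s>0$ and an integer $r\ge1$. There exists
$\varepsilon=\varepsilon(\alpha,\nu,\tau,s,r)>0$ such that the conclusions of
Theorem~\ref{thm:main} hold for all $\lambda\in(0,1)$ and all
$\phi\in\mathcal A_s$ with
\[
 \|\phi\|_s\le\varepsilon\bigl(1+|\log(1-\lambda)|\bigr)^{-(2\tau+1)}.
\]
\end{Theorem}

We do not claim that the exponent $2\tau+1$ is optimal.

\subsection*{Organization}
Section~\ref{sec:graph} reduces the problem to \eqref{eq:E}.
Section~\ref{sec:truncation} solves the truncated equation.
Section~\ref{sec:correction} removes the truncation error and proves both
theorems.

\section{The graph equation and normal attraction}\label{sec:graph}

A solution of \eqref{eq:E} in which $f'$ is close enough to one gives all
the qualitative assertions of Theorem~\ref{thm:main}.

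\begin{Lemma}\label{lem:graph}
Let $H$ and $f$ be $C^r$ lifts, $r\ge1$, with $\cE(H,f)=0$. Put
\[
 g:=H\circ f\circ H^{-1},\qquad \Psi:=\Id-g^{-1}-\alpha\in C^r(\T).
\]
Then $\Gamma_\Psi$ is invariant, with induced lift $g$, and $F$ has no
other continuous invariant graph. If $(\min f')^{r+1}>\lambda$, then
$\Gamma_\Psi$ is $r$-normally attracting.
\end{Lemma}

\begin{proof}
Composing \eqref{eq:E} with $H^{-1}$ gives
$\lambda\Psi+\phi=g-\Id-\alpha=\Psi\circ g$. This says that
$F(x,\Psi(x))=(g(x),\Psi(g(x)))$.

Let $U$ be the open set of points lying strictly between two continuous
invariant graphs. It is the union of the relatively compact components of
the complement of the two graphs in $\T\times\R$, so $F(U)=U$. Its area is
finite and is multiplied by $\lambda<1$ under $F$. Hence $U$ is empty and
the graphs coincide.

Finally, let $\mu:=\min f'$, so that $\mu\le\langle f'\rangle=1$. The
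parametrization $P:=(H,\Psi\circ H)$ satisfies $F\circ P=P\circ f$. The
frame $e_1:=P'$, $e_2:=(0,1/H')$ has determinant one. Therefore, in the
frames at $\theta$ and $f(\theta)$,
\[
 DF(P(\theta))=
 \begin{pmatrix}f'(\theta)&b(\theta)\\0&\lambda/f'(\theta)\end{pmatrix},
 \qquad b\in C^0(\T).
\]
If $\mu^{r+1}>\lambda$, then $\lambda/\mu^2<1$, and a geometric series
gives a solution $\xi\in C^0(\T)$ of
\[
 \xi=\lambda(f')^{-2}\,\xi\circ f-b/f'.
\]
The vector field $\xi e_1+e_2$ then spans an invariant line field $N$, with
multiplier $\lambda/f'$. Up to factors independent of $n$, we get
$\|DF^n|_N\|\le(\lambda/\mu)^n$ and $\|DF^{-n}|_{T\Gamma}\|\le\mu^{-n}$.
Since $\lambda/\mu\le\lambda/\mu^{r+1}<1$, the graph is $r$-normally
attracting.
\end{proof}

\section{Fourier truncation and the frequency shift}\label{sec:truncation}

From now on $\alpha$ is Brjuno, $\phi\in\mathcal A_s$ and
$\delta:=\|\phi\|_s$. The letter $C$ denotes constants depending only on
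$\alpha,s,r$, and ``$\delta$ small'' means that $\delta$ is below a
positive bound depending only on these data. In particular, both are
independent of $\lambda\in(0,1)$ and of the cutoff $K$.

\subsection{Small divisors and a mean identity}
For real $K\ge1$, let $d(K):=\min_{0<|k|\le K}\nz{k\alpha}$. If
$q_n\le K<q_{n+1}$, the best approximation property of the convergents
gives $d(K)\ge1/(2q_{n+1})$; see \cite{Kh}. The terms of the Brjuno series
tend to zero, so
\begin{equation}\label{eq:subexp}
 d(K)=e^{-o(K)}\qquad(K\to\infty).
\end{equation}
This is the only use of the Brjuno condition.

For $H=\Id+u$ with $u$ smooth and periodic,
\begin{equation}\label{eq:rigid}
 \cE(H,R_\omega)=L_\omega u+h(\omega-\alpha)-\phi\circ H,\qquad
 L_\omega u:=u\circ R_\omega-(1+\lambda)u+\lambda\,u\circ R_{-\omega}.
\end{equation}
The operator $L_\omega$ multiplies the $k$th Fourier coefficient by
$\ell_k(\omega):=e^{2\pi ik\omega}-(1+\lambda)+\lambda e^{-2\pi ik\omega}$,
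and
\begin{equation}\label{eq:symbol}
 |\ell_k(\omega)|\ge|\operatorname{Re}\ell_k(\omega)|
 =2(1+\lambda)\sin^2(\pi k\omega)\ge8\nz{k\omega}^2.
\end{equation}
Now multiply \eqref{eq:rigid} by $H'=1+u'$ and integrate. We have
$\langle H'\cdot\phi\circ H\rangle=\langle\phi\rangle=0$ and
$\langle L_\omega u\rangle=\langle u'u\rangle=0$, while a translation and an
integration by parts give
$\langle u'\cdot u\circ R_{-\omega}\rangle
 =-\langle u'\cdot u\circ R_\omega\rangle$. Thus
\begin{equation}\label{eq:mean}
 \bigl\langle H'\,\cE(H,R_\omega)\bigr\rangle
 =h\bigl(\omega-\alpha+\langle u'\cdot u\circ R_\omega\rangle\bigr).
\end{equation}

\subsection{The truncated equation}

\begin{Lemma}\label{lem:truncation}
Let $\delta$ be small, and let $K\ge1$ satisfy
\begin{equation}\label{eq:cutoff}
 4K\delta\le\min\{1,s\}\,d(K)^2.
\end{equation}
Then there are a real trigonometric polynomial $u$ and a number
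$\omega\in\R$ such that
\[
 \|u\|_{C^{r+3}}\le C\delta,\qquad
 |\omega-\alpha|\le C\delta^2,\qquad
 \|\cE(\Id+u,R_\omega)\|_{C^{r+1}}\le e^{-\pi sK/2}.
\]
\end{Lemma}

\begin{proof}
Let $\mathcal D$ be the set of pairs $(u,\omega)$, with
$u=\sum_{0<|k|\le K}\widehat u_ke^{2\pi ik\theta}$ real on $\T$ and
$\omega\in\R$, such that
\[
 |\widehat u_k|\le\frac{\delta e^{-\pi s|k|}}{\nz{k\alpha}^2},
 \qquad |\omega-\alpha|\le\delta.
\]
It is a nonempty compact convex set of finite dimension. Let
$(u,\omega)\in\mathcal D$. By \eqref{eq:subexp},
\begin{equation}\label{eq:u}
 \|u\|_{C^{r+3}}
 \le\delta\sum_{k\ne0}\frac{(2\pi|k|)^{r+3}e^{-\pi s|k|}}{\nz{k\alpha}^2}
 \le C\delta.
\end{equation}
Condition \eqref{eq:cutoff} has two consequences. First,
$\|u\|_{s/2}\le2K\delta/d(K)^2\le s/2$. Hence $p:=\phi\circ(\Id+u)$ is
holomorphic and bounded by $\delta$ on $\T_{s/2}$, and
\begin{equation}\label{eq:p}
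 |\widehat p_k|\le\delta e^{-\pi s|k|}\qquad(k\in\Z).
\end{equation}
Second, $|k(\omega-\alpha)|\le K\delta\le\frac12\nz{k\alpha}$ for
$0<|k|\le K$, so \eqref{eq:symbol} gives
\begin{equation}\label{eq:ell}
 |\ell_k(\omega)|\ge\nz{k\alpha}^2\qquad(0<|k|\le K).
\end{equation}

Consider the continuous map
\[
 (u,\omega)\longmapsto
 \Biggl(\,\sum_{0<|k|\le K}\frac{\widehat p_k}{\ell_k(\omega)}
        e^{2\pi ik\theta},\quad
 \alpha-\langle u'\cdot u\circ R_\omega\rangle\Biggr).
\]
Its first component is real, since $\ell_{-k}=\overline{\ell_k}$, and it
obeys the bounds defining $\mathcal D$ by \eqref{eq:p} and \eqref{eq:ell}.
Its second component is within $C\delta^2\le\delta$ of $\alpha$ by
\eqref{eq:u}. Brouwer's theorem gives a fixed point
$(u,\omega)\in\mathcal D$, which satisfies the first two estimates.

Put $E:=\cE(\Id+u,R_\omega)$. By \eqref{eq:rigid}, $\widehat E_k=0$ for
$0<|k|\le K$. These are the only modes present in $u'$, so
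$\langle u'E\rangle=0$. By \eqref{eq:mean} and the equation for $\omega$,
we also have $\langle(1+u')E\rangle=0$. Hence $\langle E\rangle=0$, and
\[
 E=-\sum_{|k|>K}\widehat p_ke^{2\pi ik\theta}.
\]
Now \eqref{eq:p} yields
$\|E\|_{C^{r+1}}\le C\delta e^{-\pi sK/2}\le e^{-\pi sK/2}$.
\end{proof}

\section{Correction of the circle map and persistence}\label{sec:correction}

We now keep $H$ fixed and replace $R_\omega$ by a nearby lift. This step
places no arithmetic condition on $\omega$.

\subsection{Removing the truncation error}

\begin{Lemma}\label{lem:correction}
There are $c,C>0$, depending only on $r$, with the following property. Let
$H=\Id+u$ with $u\in C^{r+3}(\T)$ and $\|u\|_{C^{r+3}}\le1/2$, let
$\omega\in\R$, and suppose that
\[
 \|\cE(H,R_\omega)\|_{C^{r+1}}\le\eta^2,\qquad 0<\eta\le ch.
\]
Then $\cE(H,f)=0$ for some $C^r$ lift $f$ with
$\|f-R_\omega\|_{C^r}\le C\eta$.
\end{Lemma}

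\begin{proof}
In this proof constants depend only on $r$, and $O(t)$ denotes a periodic
function of $C^{r+1}$ norm at most $Ct$. Set
\[
 a:=H'\cdot H'\circ R_\omega\ge\tfrac14,\qquad
 \mathcal B:=\{w\in C^{r+1}(\T):\|w\|_{C^{r+1}}\le\eta\},
\]
and define
\[
 f_w:=R_\omega+w/a,\qquad \mathcal Tw:=w-H'\,\cE(H,f_w).
\]
For small $c$, we have $f_w'\ge1/2$ whenever $\|w\|_{C^1}\le\eta$, so
$\mathcal Tw$ is a well-defined periodic function for such $w$. We look for
a fixed point of $\mathcal T$.

Let $w\in\mathcal B$, and write $f:=f_w$ and $v:=w/a=O(\eta)$. Repeated
differentiation of $(f^{-1})'=1/(f'\circ f^{-1})$ bounds the derivatives of
$f^{-1}$ of orders $1,\dots,r+1$ by a constant. Thus
\begin{equation}\label{eq:inverse}
 f^{-1}=R_{-\omega}-\tilde v,\qquad \tilde v:=v\circ f^{-1}=O(\eta).
\end{equation}
Taylor's formula gives
\begin{align*}
 H\circ f&=H\circ R_\omega+(H'\circ R_\omega)\,v+O(\eta^2),\\
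 H\circ f^{-1}&=H\circ R_{-\omega}-(H'\circ R_{-\omega})\,\tilde v+O(\eta^2),\\
 a\circ f^{-1}&=a\circ R_{-\omega}+O(\eta).
\end{align*}
Indeed, the first remainder is
$v^2\int_0^1(1-t)\,u''\circ(R_\omega+tv)\,dt$, the second has the same
form, and the third is
$-\tilde v\int_0^1a'\circ(R_{-\omega}-t\tilde v)\,dt$; here $u''$ and $a'$
are $O(1)$. Since $H'\cdot H'\circ R_{-\omega}=a\circ R_{-\omega}$, it
follows that
\begin{align*}
 H'\,\cE(H,f)
 &=H'\,\cE(H,R_\omega)+av-\lambda(a\circ R_{-\omega})\,\tilde v+O(\eta^2)\\
 &=w-\lambda\,w\circ f^{-1}+O(\eta^2).
\end{align*}
In other words,
\begin{equation}\label{eq:T}
 \mathcal Tw=\lambda\,w\circ f^{-1}+O(\eta^2).
\end{equation}

For $0\le j\le r+1$, the chain rule and \eqref{eq:inverse} express
$(w\circ f^{-1})^{(j)}$ as $(w^{(j)}\circ f^{-1})(1-\tilde v')^j$ plus
finitely many products of bounded factors. Each of these products contains
a derivative of $w$ and a factor $\tilde v^{(i)}$ with $2\le i\le j$, and
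so is at most $C\eta^2$ in absolute value. Hence
$\|w\circ f^{-1}\|_{C^{r+1}}\le\eta+C\eta^2$, and \eqref{eq:T} gives
\[
 \|\mathcal Tw\|_{C^{r+1}}\le\lambda\eta+C\eta^2
 \le(1-h+Cch)\,\eta\le\eta
\]
for small $c$. Thus $\mathcal T(\mathcal B)\subset\mathcal B$.

Let $\overline{\mathcal B}$ be the closure of $\mathcal B$ in $C^0(\T)$. By
the Arzel\`a--Ascoli theorem, this convex set is compact and consists of
$C^r$ functions with $\|w\|_{C^r}\le\eta$. The map $\mathcal T$ is defined
on it and is continuous for the uniform norm, because $f_w'\ge1/2$ implies
\[
 \|f_{w_1}^{-1}-f_{w_2}^{-1}\|_\infty\le2\|f_{w_1}-f_{w_2}\|_\infty
 \le8\|w_1-w_2\|_\infty.
\]
Therefore $\mathcal T(\overline{\mathcal B})\subset\overline{\mathcal B}$.
Schauder's theorem gives a fixed point $w$, and $f_w$ is the required lift.
\end{proof}

\subsection{Choice of the cutoff}

\begin{Proposition}\label{prop:criterion}
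Let $\lambda\in(0,1)$, let $\delta>0$ be small, and suppose that
\eqref{eq:cutoff} holds for
\begin{equation}\label{eq:K}
 K:=\frac4{\pi s}\log\frac1{h\delta^2}.
\end{equation}
Then all the conclusions of Theorem~\ref{thm:main} hold for $F$.
\end{Proposition}

\begin{proof}
Put $\eta:=h\delta^2$, so that $e^{-\pi sK/2}=\eta^2$. As $\delta$ is
small, $K\ge1$ and $\eta\le ch$, and the pair $(u,\omega)$ of
Lemma~\ref{lem:truncation} satisfies the hypotheses of
Lemma~\ref{lem:correction}. We obtain $C^r$ lifts $H=\Id+u$ and $f$ with
\[
 \cE(H,f)=0,\qquad \|u\|_\infty\le C\delta,\qquad
 \|f-R_\alpha\|_\infty\le C\delta^2,\qquad \min f'\ge1-Ch\delta^2.
\]
For small $\delta$, the last bound gives
$(\min f')^{r+1}\ge1-(r+1)Ch\delta^2>\lambda$. By Lemma~\ref{lem:graph},
$F$ has a unique continuous invariant graph $\Gamma_\Psi$, which is $C^r$
and $r$-normally attracting. Finally,
\[
 \Psi\circ H\circ f=(f-R_\alpha)+u\circ f-u,\qquad
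 |\rho(g)-\alpha|=|\rho(f)-\alpha|\le\|f-R_\alpha\|_\infty,
\]
and these give \eqref{eq:conclusion}.
\end{proof}

If $\delta=0$, both theorems follow from Lemma~\ref{lem:graph} with $H=\Id$
and $f=R_\alpha$. For $\delta>0$, it remains to check \eqref{eq:cutoff} for
the cutoff \eqref{eq:K}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis reads $h\ge\delta^{1/\gamma}$. Hence $K\le M\log(1/\delta)$
with $M:=4(2+1/\gamma)/(\pi s)$. Since $d$ is nonincreasing,
\eqref{eq:subexp} gives $d(K)\ge d(M\log(1/\delta))\ge\delta^{1/4}$ once
$\delta$ is below a bound depending on $\alpha$ and $M$. Then
\[
 \frac{4K\delta}{d(K)^2}\le4M\delta^{1/2}\log\frac1\delta,
\]
which tends to zero with $\delta$. So Proposition~\ref{prop:criterion}
applies for $\delta\le\delta_1$, with some
$\delta_1=\delta_1(\alpha,s,r,\gamma)>0$. Choose $\lambda_0\in[1/2,1)$ with
$(1-\lambda_0)^\gamma\le\delta_1$.
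\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Here $\alpha$ is Brjuno and $d(K)\ge\nu K^{-\tau}$. Therefore
\[
 \frac{4K\delta}{d(K)^2}\le\frac{4\delta K^{2\tau+1}}{\nu^2}
 \le C'\bigl(\delta|\log h|^{2\tau+1}+\delta|\log\delta|^{2\tau+1}\bigr),
\]
where $C'$ depends only on $\nu,\tau,s$. By hypothesis,
$\delta|\log h|^{2\tau+1}\le\varepsilon$ and $\delta\le\varepsilon$. Thus
Proposition~\ref{prop:criterion} applies when $\varepsilon$ is small enough.
\end{proof}

\end{document}
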